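# The inverse problem for universal deformation rings of finite groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a finite field of characteristic $p$, and put $W=W(k)$ and $K=W[1/p]$. Let $\hat{\mathcal C}$ be the category of complete local Noetherian commutative rings with residue field $k$. Following Dorobisz [D2], let $\mathfrak U$ be the class of rings in $\hat{\mathcal C}$ that are universal deformation rings of representations of **finite** groups over $k$. Let $\mathfrak Q$ be the class of their nonzero quotients. We determine both classes.

**Previous results.** For profinite groups, every ring in $\hat{\mathcal C}$ is a universal deformation ring (Dorobisz [D1], Eardley–Manoharmayum [EM]). Their construction shows that all finite rings in $\hat{\mathcal C}$ lie in $\mathfrak U$. The infinite rings known to lie in $\mathfrak U$ form special families, among them:

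- group rings of finite abelian $p$-groups, and rings arising from cyclic or tame blocks [M, BC1, B];
- $W[[t]]/(p^nt,t^2)$ (Bleher–Chinburg–de Smit [BCdS]);
- $\mathbb Z_p[[t]]/(p^n,p^mt)$ for $p>3$ (Rainone; see [BCdS, Remark 4.3]);
- $\mathbb Z_p[[t]]/(pt)$ for $p\ge3$ (Bleher [B]), and $\mathbb Z_5[\sqrt5]$ [D1].

In the other direction, Dorobisz [D2] proved that $R[1/p]$ is a finite étale $K$-algebra if $R\in\mathfrak U$. He asked whether $\mathfrak U=\mathfrak Q$, and which of
$$W[\sqrt[r]{p}],\qquad W[[X]]/(X^2-p^rX),\qquad W[[X]]/(p^rX)$$
lie in $\mathfrak U$ or $\mathfrak Q$ ([D2], [D3, Question 6.39]). Lara [L] showed that $W[[X]]/(X^2-pX)\in\mathfrak Q$ when $[k:\mathbb F_p]$ is even.

**New results.** Call $R\in\hat{\mathcal C}$ *algebraic* if it is the completion of a finitely generated $W$-algebra at a maximal ideal with residue field $k$. Call $R$ *generically abelian* if $R[1/p]$ is a finite, possibly empty, product of finite abelian extensions of $\mathbb Q_p$.

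**Theorem A.** *For $R\in\hat{\mathcal C}$ the following are equivalent.*

1. *$R\in\mathfrak U$.*
2. *$R$ is the universal deformation ring of a $kG$-module with stable endomorphism ring $k$, for some finite group $G$.*
3. *$R$ is algebraic and generically abelian.*

In particular, the completed local ring at a $k$-point of any scheme of finite type over $W/p^a$ lies in $\mathfrak U$. The theorem also answers Dorobisz's questions.

**Corollary B.**

1. *$W[[X]]/(X^2-p^rX)$ and $W[[X]]/(p^rX)$ lie in $\mathfrak U$ for all $r\ge1$.*
2. *$R\in\mathfrak Q$ if and only if $R$ is generically abelian. Moreover $\mathfrak U\ne\mathfrak Q$.*
3. *$W[\sqrt[r]p]$ lies in $\mathfrak U$ if $r\mid p-1$ or $p=r=2$. Otherwise it does not lie in $\mathfrak Q$.*

The modules we construct may have non-scalar endomorphisms that factor through projective modules. We do not classify the rings obtained under the stronger hypothesis $\operatorname{End}_{kG}(V)=k$.

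**Method.** We start from the idea of [B, Proposition 2], which is related to [BCdS]. There a group is extended by an abelian $p$-group of suitably chosen weight. The Hochschild–Serre spectral sequence then produces exactly one new parameter $t$, and the exponent of the new subgroup imposes $pt=0$.

We turn this into a gluing construction for two-term complexes (§5); deformations of complexes were introduced in [BC2]. We apply the construction twice (§6). The first application adjoins operators $y_i$ satisfying $p^ay_i=f_i$, for prescribed $f_i\in WG$. The second imposes prescribed torsion relations among them. The input is a family of irreducible lattices that are congruent modulo a high power of $p$ (§3).

The implication (2)⇒(1) is trivial. We use the local Kronecker–Weber theorem throughout: a finite extension of $K$ is abelian over $\mathbb Q_p$ exactly when it lies in some $K(\mu_m)$. The letter $A$ always denotes an Artinian ring in $\hat{\mathcal C}$. Representability can be checked on such rings [M, §20].

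## 2. Necessity

Let $\rho:G\to\mathrm{GL}_n(R)$ be a universal deformation of $V$, with $G$ finite.

**$R$ is algebraic.** Let $R^\square$ be the completed local ring at $V$ of the affine $W$-scheme $\operatorname{Hom}(G,\mathrm{GL}_n)$. The map from lifts to deformations is formally smooth, so $R^\square\cong R[[x_1,\dots,x_c]]$. Choose regular functions $x_i'$ on this scheme that are congruent to $x_i$ modulo the square of the maximal ideal. Then $x_i\mapsto x_i'$ is an $R$-automorphism of $R^\square$. Hence $R\cong R^\square/(x_1',\dots,x_c')$ is algebraic.

**Every endomorphism of $V$ lifts to $\rho$.** This is a standard argument, going back to [S]. Let $A'\to A$ be a surjection of Artinian rings and let $\rho'$ be a lift to $A'$. Let $u$ be an automorphism of $\rho'\otimes A$ that reduces to $1$, and lift it to a matrix $\tilde u$ over $A'$.

The lifts $(\rho',\rho')$ and $(\rho',\tilde u\rho'\tilde u^{-1})$ over $A'\times_AA'$ define the same deformation under each projection. By representability they are conjugate by some $(v_1,v_2)$. Then $v_1v_2^{-1}\tilde u$ is an automorphism of $\rho'$ lifting $u$. Apply this successively to $(R/\mathfrak m^{j+1})[\epsilon]\to(R/\mathfrak m^j)[\epsilon]$ and automorphisms $1+\epsilon\phi$, where $\epsilon^2=0$. This proves the claim.

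**$R$ is generically abelian.** By [D2], $R[1/p]$ is finite étale. So the quotient $R_{\rm tf}$ of $R$ by its $p$-power torsion is a complete torsion-free $W$-module of finite rank, and hence is finite over $W$.

Let $\alpha:R\to\overline K$ be a $W$-algebra map, let $\gamma\in\operatorname{Gal}(\overline K/K(\mu_{|G|}))$, and put $\beta=\gamma\alpha$. For a suitable finite extension $L/K$, both maps take values in the ring $W+\mathfrak m_L\in\hat{\mathcal C}$. The resulting $\mathcal O_LG$-lattices $M_\alpha,M_\beta$ have the same character. Since endomorphisms lift,
$$\operatorname{rank}\operatorname{Hom}_G(M_\alpha,M_\beta)=\operatorname{rank}\operatorname{End}_G(M_\alpha)\ge\dim_k\operatorname{End}_G(V).$$
The reduction of $\operatorname{Hom}_G(M_\alpha,M_\beta)$ injects into $\operatorname{End}_G(V)\otimes_k\mathcal O_L/\mathfrak m_L$, so this injection is bijective. A lift of the identity is a strict equivalence between $\alpha\rho$ and $\beta\rho$. Universality gives $\alpha=\beta$, so $\alpha(R)\subset K(\mu_{|G|})$. This proves (1)⇒(3).

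## 3. Highly congruent irreducible lattices

Call a finite group $G$ *good* if $H_1(G,W)=H_2(G,W)=0$.

Let $\mathcal O=\prod\mathcal O_i$ be a nonempty finite product of rings of integers of finite extensions $K_i/K$, each abelian over $\mathbb Q_p$. Call a representation over $\mathcal O$ *separating* if its image spans $M_n(\mathcal O[1/p])$ over $K$. Equivalently, its specializations along the $K$-algebra maps $\mathcal O[1/p]\to\overline K$ are irreducible and pairwise non-isomorphic.

**Proposition 3.1.** *For every $r\ge1$, some good finite group has a separating representation with entries in $W+p^r\mathcal O$.*

*Proof.* **Step 1: a separating representation over $\mathcal O$.** Choose $e\ge2$ with all $K_i\subset K(\mu_e)$. The group $\mu_e\rtimes\operatorname{Gal}(K(\mu_e)/K_i)$ acts on the $\mathcal O_i$-module $W[\mu_e]$, and its $K$-span is $\operatorname{End}_{K_i}K(\mu_e)$. Tensor with the standard lattice of the symmetric group on $[K_i:K]+1$ letters. The rank becomes $n=[K(\mu_e):K]$, independently of $i$. The product $G_0$ of all these groups has a separating representation $M\cong\mathcal O^n$.

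Fix $b\ge p$ that is at least every prime divisor of $|G_0|$. Call a finite group a *$b$-group* if all primes dividing its order are at most $b$. Put
$$m=p\prod_{\ell\le b\text{ prime}}\ell,\qquad \mathfrak o=W[\mu_m],\qquad \Delta=\operatorname{Gal}(K(\mu_m)/K).$$
Then $\Delta$ is a $b$-group, and $\pi=\zeta_{p^2}-1$ is a uniformizer of $\mathfrak o$.

**Step 2: a lattice for each prime $\ell\le b$.** Let $F$ be the ring of functions $\mu_\ell\to\mathfrak o$. Let $D$ be the group of functions $f:\mu_\ell\to\mu_m$ satisfying $f(u)^p=cu^j$ for some constant $c$ and some $j\in\mathbb Z/\ell$. Put $\deg f=j$. Choose $x\in D$ with $x(u)^p=u$, and let $E_\ell=\mathfrak o[x]\subset F$. This ring has basis $1,x,\dots,x^{\ell-1}$.

Every $\mu_p$-valued function lies in $1+\pi E_\ell$:

- If $\ell\ne p$, the differences of the values of $x$ are units, so $E_\ell=F$.
- If $\ell=p$, these differences are unit multiples of $\pi$. Lagrange interpolation gives $\pi^{p-1}F\subset E_\ell$, while $\zeta_p-1\in\pi^p\mathfrak o$.

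An element of $D$ of degree $j$ is the product of $x^j$, a constant, and a $\mu_p$-valued function. It therefore lies in $E_\ell$, and modulo $\pi$ it spans the same line as $x^j$.

Let $\Gamma_\ell=D\rtimes\mu_\ell$, with $\mu_\ell$ acting by translation. This group acts on $E_\ell$, and it permutes the $\ell$ lines in $E_\ell/\pi$ through $\deg:\Gamma_\ell\to\mathbb Z/\ell$. The kernel of $\deg$ contains the translations and all $\mu_p$-valued functions, so it acts absolutely irreducibly on $E_\ell[1/p]$.

Finally, $(\delta f)(u)=\delta(f(\delta^{-1}u))$ defines a semilinear action of $\Delta$. It normalizes $\Gamma_\ell$ and preserves degrees. Hence it preserves $E_\ell$ and each of the $\ell$ lines.

**Step 3.** *Let $Q$ be a $b$-group with a homomorphism to $\Delta$. There are a surjection of $b$-groups $\tilde Q\to Q$ and an $\mathfrak o$-lattice $E$ with a $\tilde Q$-action, semilinear through $\Delta$, such that:*

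- *$\ker(\tilde Q\to Q)$ acts absolutely irreducibly on $E[1/p]$ over $K(\mu_m)$;*
- *$E/\pi=\bigoplus_{g\in Q}\bar E_g$, and each lift of $h\in Q$ maps $\bar E_g$ to $\bar E_{hg}$.*

For a subgroup $C\le Q$ of prime order $\ell$, take the standard embedding $Q\to C\wr\operatorname{Sym}(Q/C)$. Identify $C$ with $\mathbb Z/\ell$, and let $Q_C$ be the preimage of $Q$ in $\Gamma_\ell\wr\operatorname{Sym}(Q/C)$. It acts on $E_\ell^{\otimes Q/C}$, whose reduction is graded by the $Q$-set $C^{Q/C}$. The group $C$ acts freely on this set, because it translates the coordinate at the trivial coset.

Let $Q'$ be the fibre product over $Q$ of all the $Q_C$, and let $E$ be the tensor product of the corresponding lattices. The kernel of $Q'\to Q$ acts absolutely irreducibly. The reduction $E/\pi$ is graded by a free $Q$-set, and an equivariant map from this set to $Q$ gives the required grading.

The diagonal action of $\Delta$ normalizes $Q'$, is trivial on $Q$, and preserves the grading. Take $\tilde Q\subset Q'\rtimes\Delta$ to be the preimage of the graph of $Q\to\Delta$.

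**Step 4: iteration.** Start with $Q_0=G_0\times\Delta$ and $L_0=\mathfrak o$. Given $Q_j$ and $L_j$, apply Step 3 to $Q_j$, and put $Q_{j+1}=\tilde Q_j$ and $L_{j+1}=L_j\otimes_{\mathfrak o}E$. We claim that there is an $\mathcal O\otimes_W\mathfrak o$-linear isomorphism
$$\psi:M\otimes_WL_j\longrightarrow\mathcal O^n\otimes_WL_j$$
that is equivariant modulo $\pi^j$, where $\mathcal O^n$ has trivial action.

For $j=0$ any linear isomorphism will do. Given $\psi$ at level $j$, put $\psi_g=g\psi g^{-1}$, so that $\psi_g\equiv\psi\pmod{\pi^j}$. Lift the grading of $E/\pi$ to a decomposition of $E$, with projections $e_g$. Then $\Psi=\sum_g\psi_g\otimes e_g$ is an isomorphism. For a lift $\tilde h$ of $h\in Q_j$, the identity $\sum e_g=1$ gives
$$\tilde h\Psi\tilde h^{-1}-\Psi=\sum_g(\psi_{hg}-\psi)\otimes(\tilde he_g\tilde h^{-1}-e_{hg})\equiv0\pmod{\pi^{j+1}}.$$
This proves the claim.

Choose $j$ with $\pi^j\in p^r\mathfrak o$. Let $G=\mu_m\rtimes Q_j$, with $\mu_m$ acting on $L_j$ by scalars. By induction, $\ker(Q_j\to Q_0)$ spans $\operatorname{End}_{K(\mu_m)}L_j[1/p]$ over $K(\mu_m)$. The kernel of $G\to G_0$ also contains $\mu_m$, and it surjects onto $\Delta$. It therefore spans $\operatorname{End}_KL_j[1/p]$ over $K$. Thus $M\otimes_WL_j$ is separating. In the basis supplied by $\psi$ and a $W$-basis of $L_j$, its matrices have entries in $W+p^r\mathcal O$.

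**Step 5: making the group good.** Embed $G$ in an alternating group $\mathrm{Alt}_d$ with $d\ge5$, and put $\Omega=\mathrm{Alt}_d/G$. Tensor our representation with the standard rank $4$ lattice of the factor of $\mathrm{Alt}_5^\Omega$ at the trivial coset. Then induce from $\mathrm{Alt}_5^\Omega\rtimes G$ to the perfect group $\mathrm{Alt}_5^\Omega\rtimes\mathrm{Alt}_d$.

The result has entries in $W+p^r\mathcal O$, and it is separating by the Clifford correspondence. Inflate it to the universal central extension, which is finite and good. ∎

**Corollary 3.2.** *Let $R$ be algebraic and generically abelian. There are a finitely generated $W$-algebra $R_0$ whose completion at a maximal ideal is $R$, a good finite group $G$, and a homomorphism $WG\to M_n(R_0)$ that is surjective after inverting $p$.*

*Proof.* Let $R$ be a completion of the finitely generated algebra $R_1$. Choose $a\ge1$ such that $p^a$ kills the $p$-power torsion of $R$. That torsion meets $p^aR$ trivially, so
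$$R=R_{\rm tf}\times_{R_{\rm tf}/p^a}R/p^a.$$
Put
$$R_0=R_{\rm tf}\times_{R_{\rm tf}/p^a}R_1/p^a.\tag{3.1}$$
The exact sequence $0\to p^aR_{\rm tf}\to R_0\to R_1/p^a\to0$ has first term finite over $W$. It shows that $R_0$ is finitely generated, has completion $R$, and satisfies $R_0[1/p]=R[1/p]$.

If $R[1/p]=0$, take $G=1$ and $n=1$. Otherwise let $\mathcal O$ be the maximal order of $R[1/p]$, and choose $r\ge a$ with $p^r\mathcal O\subset p^aR_{\rm tf}$. For $w\in W$ and $x\in p^r\mathcal O$, the rule $w+x\mapsto(w+x,w)$ defines a ring map $W+p^r\mathcal O\to R_0$. Apply Proposition 3.1. ∎

## 4. Complexes

Complexes are indexed homologically, with $Y[1]_i=Y_{i-1}$. We write $D(\Lambda)$ for the derived category of complexes whose homology is finitely generated in each degree and vanishes in sufficiently low degrees. Tensor products of complexes are derived, and unadorned ones are over $W$. We identify left and right group modules by inversion. We write
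$$Y_{hN}=W\otimes_{WN}Y,\qquad X(Y)=X\otimes_{WG}Y,\qquad \bar Y=k\otimes_AY.$$
"Rationally" means after inverting $p$. Any rational morphism between bounded complexes in $D(WG)$ has a multiple by a power of $p$ that comes from $D(WG)$.

Write $Y\ge j$ if $H_i(Y)=0$ for $i<j$. A morphism is *$j$-connected* if its fibre is $\ge j$. This property is preserved by composition, by group homology, and by tensoring with complexes $\ge0$. If $H_i(Y')=0$ for $i\ge j$, then $\operatorname{Hom}(-,Y')$ sends $j$-connected morphisms to bijections.

Each $Y\in D(A)$ has a *minimal model* $F$: a complex of finite free modules whose differential vanishes modulo $\mathfrak m_A$. The rank of $F_i$ is $\dim H_i(\bar Y)$. So a morphism is $j$-connected, or an isomorphism, exactly when its reduction is.

Call $Y$ *short* if $\bar Y$ has homology only in degrees $0$ and $1$. For $Y\ge0$ we have $\tau_{\le1}Y=(\operatorname{coker}d_2\to F_0)$. This is short exactly when $\operatorname{coker}d_2$ is free. By minimality,
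$$\tau_{\le1}Y\text{ is short}\iff d_2:F_2\to F_1\text{ is zero}.\tag{4.1}$$
A $2$-connected morphism from $Y$ to a short complex is isomorphic to $Y\to\tau_{\le1}Y$. In particular, a short truncation commutes with base change.

A *lift* of $Z_0\in D(kG)$ is an object $Z\in D(AG)$ with $\bar Z\cong Z_0$; no isomorphism is fixed. Let $\operatorname{Lift}_{Z_0}(A)$ be the set of isomorphism classes of lifts.

**Lemma 4.1.** *Let $Z_0\in D(kG)$ be short, with $\operatorname{End}(Z_0)=k$ and $\operatorname{Hom}(Z_0,Z_0[-1])=0$. There is a $kG$-module $V'$, all of whose stable endomorphisms are scalar, with $\operatorname{Def}_{V'}\cong\operatorname{Lift}_{Z_0}$.*

*Proof.* Let $P_\bullet$ be the minimal projective resolution of $Z_0$. Put $P=P_0$ and $V'=\operatorname{coker}(P_2\to P_1)$, so that $Z_0\cong(V'\xrightarrow{d}P)$. The map
$$\operatorname{Hom}_G(P,V')\to\operatorname{End}_G(P)\oplus\operatorname{End}_G(V'),\qquad h\mapsto(dh,hd),$$
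has kernel $\operatorname{Hom}_G(H_0Z_0,H_1Z_0)=\operatorname{Hom}(Z_0,Z_0[-1])=0$. By duality, $(a,b)\mapsto ad+db$ induces a surjection of coinvariants
$$(\operatorname{End}_kP\oplus\operatorname{End}_kV')_G\to\operatorname{Hom}_k(V',P)_G.$$
The module $\operatorname{Hom}_k(V',P)$ is projective, so $\operatorname{Tr}=\sum_{g\in G}g$ identifies its coinvariants with its invariants. Therefore
$$\text{every $G$-map }V'\to P\text{ has the form }\operatorname{Tr}(a)\,d+d\operatorname{Tr}(b).\tag{4.2}$$

Let $e\in\operatorname{End}_G(V')$, and apply (4.2) to $de$. Then $(e-\operatorname{Tr}b,\operatorname{Tr}a)$ is a chain endomorphism, which equals a scalar $\lambda$ in $D(kG)$. The difference becomes null-homotopic on $P_\bullet$, so $e-\operatorname{Tr}b-\lambda$ factors through $P$. Thus $e$ is a scalar plus a trace.

This proves the assertion on stable endomorphisms. It also shows that every automorphism of $V'$ lifts to every lift of $V'$. Hence $\operatorname{Def}_{V'}(A)$ is the set of isomorphism classes of $A$-free $AG$-modules $M'$ with reduction isomorphic to $V'$.

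Let $P_A$ be the projective lift of $P$. For any such $M'$, the trace $d$ lifts to a map $M'\to P_A$, which gives a lift of $Z_0$. Suppose two lifts of $d$ agree modulo $\mathfrak m_A^j$. By (4.2), they agree modulo $\mathfrak m_A^{j+1}$ after changing one by automorphisms of $M'$ and $P_A$. So we obtain a well-defined natural map $\operatorname{Def}_{V'}(A)\to\operatorname{Lift}_{Z_0}(A)$.

Its inverse sends $Z$ to $\operatorname{coker}(P_2^Z\to P_1^Z)$, where $P^Z_\bullet$ is the minimal projective resolution over $AG$. Indeed, $P^Z_\bullet$ reduces to a complex isomorphic to $P_\bullet$, so this cokernel is $A$-free and lifts $V'$. ∎

## 5. The gluing construction

In this section $G$ is good, and $X\in D(WG)$ has finite homology concentrated in degrees $0$ and $1$.

**Lemma 5.1.** *There are a good finite group $G'=N\rtimes G$ and $WG'$-lattices $S,S_0$ with the following properties in $D(WG)$.*

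1. *The trace maps $(S^*\otimes S)_{hN}\to W$ and $(S_0^*\otimes S_0)_{hN}\to W$ are $3$-connected.*
2. *$(S^*\otimes S_0)_{hN}\ge3$.*
3. *There is a $2$-connected morphism $c:\tilde X\to X$, where $\tilde X=(S_0^*\otimes S)_{hN}[-1]$.*

*Proof.* **Step 1: replacing $X$ by a module.** Represent $X$ by a map $d:X_1\to X_0$ of finitely generated modules. For large $e$, the subcomplex $p^eX_1\to d(p^eX_1)$ is acyclic. After dividing by it, we may assume that both terms are finite, killed by some $p^a>1$.

Choose a good group $N_0$ of order divisible by $p^a$, such as the universal central extension of a large alternating group. The augmentation ideal $I$ of $(\mathbb Z/p^a)[N_0]$ contains the norm element $\nu$, which spans a direct summand of the abelian group $I$. Define a finite $W[N_0\times G]$-module $P$ by the exact sequence
$$0\to X_1\xrightarrow{(d,\,1\otimes\nu)}X_0\oplus(X_1\otimes_{\mathbb Z/p^a}I)\to P\to0.$$
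Projection gives a morphism $P\to X$ with fibre $X_1\otimes_{\mathbb Z/p^a}I$. For $i=0,1$, the $i$-th $N_0$-homology of this fibre is $H_{i+1}(N_0,X_1)=0$. Hence the composite $P_{hN_0}\to X_{hN_0}\to X$ is $2$-connected.

**Step 2: an auxiliary lattice.** We choose a good group $G_\sigma$ and a $\mathbb Z_pG_\sigma$-lattice $\sigma$ such that the trace $(\sigma^*\otimes_{\mathbb Z_p}\sigma)_{hG_\sigma}\to\mathbb Z_p$ is $3$-connected. For odd $p$, take $G_\sigma=1$ and $\sigma=\mathbb Z_p$.

For $p=2$, take $G_\sigma=\mathrm{SL}_2(\mathbb F_7)$, which is perfect with trivial Schur multiplier. Let $\bar\sigma$ be the natural module of its quotient $\mathrm{GL}_3(\mathbb F_2)$. This module lies in the principal block, whose quiver has no loops ([E]; family (II) in [B]). Thus $\operatorname{Ext}^1(\bar\sigma,\bar\sigma)=0$. The Sylow $2$-subgroups are generalized quaternion, so $4$-periodicity and Tate duality give
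$$\operatorname{Ext}^2(\bar\sigma,\bar\sigma)\cong\widehat{\operatorname{Ext}}{}^{-2}(\bar\sigma,\bar\sigma)\cong\operatorname{Ext}^1(\bar\sigma,\bar\sigma)^*=0.$$
So $\bar\sigma$ lifts to a lattice $\sigma$, which has the required property by duality between homology and cohomology.

For $p=2$ we also need
$$(\sigma^*\otimes_{\mathbb Z_2}\sigma^*\otimes_{\mathbb Z_2}\sigma)_{G_\sigma}=0.\tag{5.1}$$
This says that every $\mathrm{GL}_3(\mathbb F_2)$-equivariant bilinear product on $\mathbb F_2^3$ is zero. For independent $u,v$, the product $u\cdot v$ is fixed by their pointwise stabilizer, so $u\cdot v=\alpha u+\beta v$. By transitivity $\alpha,\beta$ are constants. Additivity on three independent vectors forces $\alpha=\beta=0$. Finally, $u\cdot u=u\cdot(u+v)+u\cdot v=0$.

**Step 3: the group.** Choose $k'/k$ of degree at least $4$ and prime to $p$. Write $|k'|=p^r$, $W'=W(k')$ and $\Sigma=\operatorname{Gal}(k'/k)$. Put
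$$H^\circ=k'^\times\times k'^\times\times G_\sigma,\qquad H=H^\circ\rtimes\Sigma,$$
where $\Sigma$ acts on the first two factors. Let $\chi,\theta$ be the Teichmüller characters of these factors. Letting $\Sigma$ act naturally on $W'$, define the $W$-modules
$$S_0=W'(\theta),\qquad S=W'(\chi\theta)\otimes_{\mathbb Z_p}\sigma,\qquad U=W'(\chi^{-1})\otimes_WP\otimes_{\mathbb Z_p}\sigma^*.$$
Set
$$N=U\rtimes(H\times N_0),\qquad G'=U\rtimes(H\times N_0\times G).$$
The group $G'$ acts on $S$ and $S_0$ through $H$.

**Step 4: homology.** After extending scalars to $W'$, the lattices $S_0$ and $S$ are induced from the $H^\circ$-modules $\theta$ and $\chi\theta\sigma$. The second factor $k'^\times$ is a central $p'$-subgroup of $U\rtimes H^\circ$, and the $\Sigma$-conjugates of $\theta$ are distinct. Mackey's formula and Shapiro's lemma therefore give
$$W'\otimes H_*(U\rtimes H,E)\cong H_*(U\rtimes H^\circ,E^\circ),$$
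equivariantly for $N_0\times G$, in the following cases:

| $E$ | $S_0^*\otimes S_0$ | $S^*\otimes S$ | $S^*\otimes S_0$ | $S_0^*\otimes S$ |
|---|---|---|---|---|
| $E^\circ$, over $W'$ | $1$ | $\sigma^*\otimes\sigma$ | $\chi^{-1}\sigma^*$ | $\chi\sigma$ |

Use the Hochschild–Serre spectral sequence, with terms $H_i(H^\circ,H_j(U,\mathbb Z)\otimes_{\mathbb Z}E^\circ)$. We have $H_1(U,\mathbb Z)=U$ and $H_2(U,\mathbb Z)=\bigwedge^2U$. So for $j\le2$, the first factor $k'^\times$ acts on $H_j(U,\mathbb Z)\otimes_{\mathbb Z}W'$ through characters $\chi^{-w}$, where $w$ is a sum of $j$ powers of $p$. Only the part of the coefficients on which this factor acts trivially contributes.

A nonempty sum of at most three powers of $p$ is not divisible by $p^r-1$, since a positive multiple of $p^r-1$ has base-$p$ digit sum at least $r(p-1)\ge4$. In the first two cases, rows $j=1,2$ therefore vanish. With Step 2 and the goodness of $N_0$, this gives (1). Since $p\nmid|\Sigma|$, the first case also shows that $N$ is good, and hence so is $G'$. In the third case, rows $j=0,1,2$ vanish, giving (2).

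In the fourth case:

- Row $0$ vanishes.
- In row $1$, only the summand $U\otimes_{W'}E^\circ$ contributes. By Step 2 it gives $W'\otimes P$ for $i=0$, and $0$ for $i=1$.
- The term $(i,j)=(0,2)$ vanishes. For odd $p$ this is because $1-w\equiv-1\pmod{p-1}$. For $p=2$ it follows from (5.1).

Thus $(S_0^*\otimes S)_{h(U\rtimes H)}$ has homology $0,P',0$ in degrees $0,1,2$, where $W'\otimes P'\cong W'\otimes P$. By Krull–Schmidt, $P'\cong P$. So this complex has a $3$-connected morphism to $P[1]$. Taking $N_0$-homology and using Step 1 gives (3). ∎

We use the adjunctions
$$\operatorname{Hom}_{AG'}(Z,Y\otimes S)=\operatorname{Hom}_{AG}((S^*\otimes Z)_{hN},Y),$$
$$\operatorname{Hom}_{AG'}(Z,T\otimes S_0)=\operatorname{Hom}_A((S_0^*\otimes Z)_{hG'},T).$$
Let $Y,Y'\in D(AG)$ and $T,T'\in D(A)$ be short, and let $i\le1$. Lemma 5.1 and the goodness of $G$ give
$$\begin{aligned}
\text{(a)}\quad&\operatorname{Hom}(Y\otimes S,Y'\otimes S[i])=\operatorname{Hom}(Y,Y'[i]),\\
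\text{(b)}\quad&\operatorname{Hom}(T\otimes S_0,T'\otimes S_0[i])=\operatorname{Hom}(T,T'[i]),\\
\text{(c)}\quad&\operatorname{Hom}(T\otimes S_0,Y\otimes S[i])=0,\\
\text{(d)}\quad&\operatorname{Hom}(Y\otimes S,T\otimes S_0[i])=\operatorname{Hom}(X(Y),T[i-1]).
\end{aligned}$$

A *triple* over $A$ consists of short complexes $Y\in D(AG)$ and $T\in D(A)$ together with a morphism $\varphi:X(Y)\to T$. A morphism of triples is a pair $(\alpha,\beta)$ with $\beta\varphi=\varphi'X(\alpha)$. By (d), a triple determines a triangle
$$T\otimes S_0\to Z\to Y\otimes S\xrightarrow{\varphi}T\otimes S_0[1].\tag{5.2}$$
Call $Z\in D(AG')$ its *gluing*. It is short, and its isomorphism class commutes with base change.

**Proposition 5.2.** *Let $Z_0$ be the gluing of a triple $t_0=(Y_0,T_0,\varphi_0)$ over $k$.*

1. *Gluing is a bijection from the isomorphism classes of triples over $A$ with reduction isomorphic to $t_0$ onto $\operatorname{Lift}_{Z_0}(A)$.*
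2. *Suppose that $\varphi_0$ is bijective on $H_0$ and surjective on $H_1$. For $i\le0$ there is an injection $\operatorname{Hom}(Z_0,Z_0[i])\to\operatorname{Hom}(Y_0,Y_0[i])$. For $i=0$, every element of its image extends to an endomorphism of $t_0$.*

*Proof.* By (c) for $i=0,-1$, a morphism between gluings extends uniquely to a morphism of the triangles (5.2). By (a), (b) and (d), it induces a morphism of triples. So triples with isomorphic gluings are isomorphic.

Let $Z$ be a lift of $Z_0$. Since it is short, it is represented by a two-term complex of $AG'$-modules that are finite and free over $A$. A projective resolution of $S_0$ then represents $\operatorname{RHom}_{WG'}(S_0,Z)$ by a complex of finite free $A$-modules, unbounded below, compatibly with reduction.

By (b) and (c), the reduction of this complex has the homology of $T_0$ in degrees $\ge-1$. So its minimal model vanishes in degree $-1$ and in degrees $\ge2$. The part in degrees $0,1$ is a direct summand $T$. Evaluation gives a morphism $T\otimes S_0\to Z$ lifting $T_0\otimes S_0\to Z_0$.

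The cone $Z'$ of this morphism lifts $Y_0\otimes S$. By Lemma 5.1(1), the reduction of $(S^*\otimes Z')_{hN}$ has a $3$-connected morphism to $Y_0$, and so has $H_2=0$. By (4.1),
$$Y=\tau_{\le1}(S^*\otimes Z')_{hN}$$
is short and lifts $Y_0$. The adjoint morphism $Z'\to Y\otimes S$ is an isomorphism after reduction, hence an isomorphism. By (d), $Z$ is the gluing of a triple. The reduction of this triple has gluing $Z_0$, so it is isomorphic to $t_0$. This proves (1).

For (2), the map
$$\varphi_0^*:\operatorname{Hom}(T_0,T_0[j])\to\operatorname{Hom}(X(Y_0),T_0[j])$$
is injective for $j\le0$ and bijective for $j\le-1$. By (b), (d) and (5.2), it follows that $\operatorname{Hom}(Z_0,T_0\otimes S_0[i])=0$ for $i\le0$. Hence $\operatorname{Hom}(Z_0,Z_0[i])$ injects into $\operatorname{Hom}(Z_0,Y_0\otimes S[i])$, which is $\operatorname{Hom}(Y_0,Y_0[i])$ by (a) and (c). The last assertion follows from the first paragraph of the proof. ∎

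## 6. Sufficiency

Let $R$ be algebraic and generically abelian. Take $R_0$, $G$ and $\rho:\Lambda=WG\to B=M_n(R_0)$ from Corollary 3.2.

Let $V=k^n$ be the $B$-module at the chosen maximal ideal. A *$B$-lift* of $V$ is a $B\otimes A$-module, finite and free over $A$, whose reduction is isomorphic to $V$. By Morita equivalence, the isomorphism classes of $B$-lifts correspond naturally to $\operatorname{Hom}_{\hat{\mathcal C}}(R,A)$.

### 6.1. A presentation

The kernel of the surjection $KG\to B[1/p]$ is $(1-\varepsilon)KG$ for a central idempotent $\varepsilon$. Choose $W$-algebra generators $a_1=1,a_2,\dots,a_s$ of $B$, and rational preimages $x_1=\varepsilon,x_2,\dots,x_s\in KG$. For a sufficiently large power $q>1$ of $p$, the elements $f_i=qx_i$ lie in $\Lambda$ and satisfy $\rho(f_i)=qa_i$. Put
$$\mathcal A=\Lambda\langle y_1,\dots,y_s\rangle/(qy_i-f_i),$$
where the noncommuting variables $y_i$ are adjoined freely over $W$. Then $\mathcal A[1/p]=KG$, and $y_i\mapsto a_i$ defines a surjection $\mathcal A\to B$.

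Since $B$ is finitely presented, the kernel is generated as a two-sided ideal by finitely many elements $g_1,\dots,g_t$. Put $h_j=y_1g_j$. Then
$$h_j=0\quad\text{in }\mathcal A[1/p].\tag{6.1}$$
Define $\mathcal A$-lifts of $V$ in the same way as $B$-lifts. The operator $y_1$ is invertible on each $\mathcal A$-lift $M$, because it is the identity on $V$. Therefore
$$M\text{ is a $B$-lift}\iff h_jM=0\text{ for all }j.\tag{6.2}$$

### 6.2. First gluing: adjoining the $y_i$

Let $X$ be the complex $\Lambda^s\to\Lambda^{s+1}\to\Lambda$ of free right modules in degrees $2,1,0$. Its bases in degrees $2$ and $1$ are $e_1,\dots,e_s$ and $z_0,\dots,z_s$, and
$$de_i=z_iq-z_0f_i,\qquad dz_0=q,\qquad dz_i=f_i\quad(i\ge1).$$
It is rationally exact and $H_2(X)=0$. Apply §5 to it, obtaining a good group $G_1$ and lattices $S,S_0$.

An $\mathcal A$-lift $M$ defines a triple $(M,T_M,\varphi_M)$. Here $T_M=(M\xrightarrow{q}M)$ lies in degrees $1,0$. The chain map $\varphi_M$ is the identity in degree $0$ and $(1,y_1,\dots,y_s):M^{s+1}\to M$ in degree $1$. Let $Z_M\in D(AG_1)$ be the gluing.

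**Lemma 6.1.** *The map $M\mapsto Z_M$ is a bijection from isomorphism classes of $\mathcal A$-lifts of $V$ onto $\operatorname{Lift}_{Z_V}(A)$. Moreover $\operatorname{End}(Z_V)=k$ and $\operatorname{Hom}(Z_V,Z_V[-1])=0$.*

*Proof.* Let $(\alpha,\beta)$ be a morphism between the triples of $M$ and $M'$, with $\beta$ represented by a chain map. For some homotopy $\eta:M\to M'$, comparison in degree $1$ gives
$$\beta_1=\alpha+q\eta,\qquad\beta_1y_i=y_i\alpha+\eta f_i.$$
As $f_i=qy_i$, we get $\alpha y_i=y_i\alpha$. So $\alpha$ is $\mathcal A$-linear.

Now let $(M,T,\varphi)$ be a triple whose reduction is isomorphic to that of $V$. Then $M$ is an $AG$-module that is free over $A$. Take $T$ minimal and $\varphi$ a chain map, with components $\varphi_0$ in degree $0$ and $(b_0,\dots,b_s)$ in degree $1$. The maps $\varphi_0$ and $b_0$ are invertible, since their reductions are.

The chain map equations give $qb_i=b_0f_i$ and $d_Tb_0=q\varphi_0$. So $y_i=b_0^{-1}b_i$ makes $M$ an $\mathcal A$-module, and $(b_0,\varphi_0)$ identifies its triple with the given one. By the first paragraph, its reduction is isomorphic to $V$ as an $\mathcal A$-module.

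The lemma now follows from Proposition 5.2 and $\operatorname{End}_{\mathcal A}(V)=k$. ∎

### 6.3. Recovering the operators from $Z_M$

Put $\mathbf M=\Lambda\otimes S^*$, a right $WG_1$-module on which $\Lambda$ acts by left multiplication. By Lemma 5.1, there is a $3$-connected morphism
$$\mathbf M(Z_M)=(S^*\otimes Z_M)_{hN}\to M.\tag{6.3}$$
We use it to identify $H_0\mathbf M(Z_M)$ with $M$.

A *denominator* is a morphism $u:\mathbf M\to\mathbf L$ in $D(WG_1)$ such that:

- $\mathbf L$ is bounded, $\mathbf L\ge-1$, and $u$ is a rational isomorphism;
- for every $A$ and every $\mathcal A$-lift $M$, we have $\mathbf L(Z_M)\ge0$, and $u$ induces an isomorphism $M\to H_0\mathbf L(Z_M)$.

A morphism $v:\mathbf M\to\mathbf L$ *represents* $h\in\mathcal A$ over $u$ if $v=uh$ holds both rationally, using $\mathcal A[1/p]=KG$, and as a map $M\to H_0\mathbf L(Z_M)$ for every $M$.

**Lemma 6.2.** *Any finite set of elements of $\mathcal A$ can be represented over a common denominator.*

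*Proof.* **Step 1: the elements $y_i$.** Let $\Lambda_1=\operatorname{coker}(\Lambda^s\to\Lambda^{s+1})$. Dividing $X$ by its degree $0$ term gives a morphism $X\to\Lambda_1[1]$. The morphism $c$ of Lemma 5.1(3) is adjoint to a morphism $S_0^*\to X\otimes S^*[1]$. Use the composite to define
$$\mathbf U_0=\operatorname{cone}\bigl(S_0^*[-2]\to\Lambda_1\otimes S^*\bigr).$$
The elements $z_i\in\Lambda_1$ define morphisms $u_i:\mathbf M\to\mathbf U_0$ with $qu_i=u_0f_i$.

We compute $\mathbf U_0(Z_M)$. We have
$$Z_M=\operatorname{cone}(M\otimes S[-1]\to T_M\otimes S_0).$$
Represent the two morphisms defining these cones by chain maps between projective resolutions. The tensor product $\mathbf U_0(Z_M)[1]$ then has four pieces. One is the subcomplex $(\Lambda_1\otimes S^*)(T_M\otimes S_0)[1]$, which is $\ge4$ by Lemma 5.1(2). The quotient by it is the cone of a map
$$\tilde X(M)\longrightarrow(\Lambda_1\otimes S^*)(M\otimes S)[1]\ \oplus\ S_0^*(T_M\otimes S_0).$$

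The traces give $3$-connected morphisms from these two summands to $\Lambda_1(M)[1]$ and $T_M$. By the adjunctions defining the two cones, the resulting maps out of $\tilde X(M)$ are, up to sign, $c$ followed by the projection and by $\varphi_M$, respectively. Since $c$ is $2$-connected, we obtain a $3$-connected morphism
$$\mathbf U_0(Z_M)[1]\longrightarrow\operatorname{cone}\bigl(X(M)\to\Lambda_1(M)[1]\oplus T_M\bigr).$$

The complex $\Lambda_1(M)[1]$ is $X(M)$ modulo its degree $0$ term, and $\varphi_M$ maps that term isomorphically onto the degree $0$ term of $T_M$. So the last cone is $T_M/(T_M)_0=M[1]$. The induced map $\Lambda_1(M)\to M$ is $\pm(1,y_1,\dots,y_s)$. Thus $\mathbf U_0(Z_M)\ge0$, the morphism $u_0$ is bijective on $H_0$, and $u_i=u_0y_i$ on $H_0$.

It remains to make $u_0$ a rational isomorphism. Put $\mathbf C=\operatorname{cone}(u_0)$, so that $\mathbf C(Z_M)\ge1$. Rationally,
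$$\mathbf U_0\cong\mathbf M\oplus S_0^*[-1],\qquad \mathbf C\cong S_0^*[-1].$$
Choose a morphism $\mathbf C\to\mathbf U_0$ that is rationally bijective on $H_{-1}$, and let $\mathbf U$ be its cone. Passing from $\mathbf U_0(Z_M)$ to $\mathbf U(Z_M)$ does not change the homology in degrees $\le0$. Hence $u_0:\mathbf M\to\mathbf U$ is a denominator, and $u_i$ represents $y_i$ over it.

**Step 2: sums and products.** Elements of $\Lambda$ are represented over the identity of $\mathbf M$. Suppose that $v$ represents $h$ over $u:\mathbf M\to\mathbf L$, and that $v'$ represents $h'$ over $u':\mathbf M\to\mathbf L'$. For $w=u$ or $w=v$, form
$$\mathbf L''=\operatorname{cone}\bigl((w,-u'):\mathbf M\to\mathbf L\oplus\mathbf L'\bigr).$$
Then $\mathbf L''\ge-1$ and $\mathbf L''(Z_M)\ge0$. The module $H_0\mathbf L''(Z_M)$ is the pushout of the corresponding modules $H_0$. Since $u'$ is a denominator, the composite $\mathbf M\xrightarrow{u}\mathbf L\to\mathbf L''$ is a denominator.

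If $w=u$, it is a common denominator for $h$ and $h'$, and $v+v'$ represents $h+h'$. If $w=v$, then $v'=u'h'=vh'=uhh'$, so $v'$ represents $hh'$. The lemma follows. ∎

### 6.4. Second gluing: imposing the relations

**Lemma 6.3.** *There is $X'\in D(WG_1)$, with finite homology concentrated in degrees $0$ and $1$, such that for every $\mathcal A$-lift $M$,*
$$\tau_{\le1}X'(Z_M)\text{ is short}\iff M\text{ is a $B$-lift}.$$

*Proof.* Represent $h_1,\dots,h_t$ by $v_1,\dots,v_t$ over a denominator $u:\mathbf M\to\mathbf L$. Put
$$\mathbf L_h=\operatorname{cone}\bigl((v_j):\mathbf M^t\to\mathbf L\bigr).$$
Then $\mathbf L_h\ge-1$, $\mathbf L_h(Z_M)\ge0$, and
$$H_0\mathbf L_h(Z_M)=M\Big/\sum_jh_jM.$$

By (6.1), the $v_j$ vanish rationally, so rationally $\mathbf L_h\cong\mathbf M\oplus\mathbf M^t[1]$. Choose a morphism $w:\mathbf L_h\to\mathbf M$ that is divisible by $p$ and rationally bijective on $H_0$. Its cone is $\ge0$ and is rationally concentrated in degree $2$. Hence
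$$X'=\tau_{\le1}\operatorname{cone}(w)$$
has finite homology in degrees $0,1$ only. Since $Z_M\ge0$,
$$\tau_{\le1}X'(Z_M)=\tau_{\le1}\operatorname{cone}\bigl(\mathbf L_h(Z_M)\xrightarrow{w}\mathbf M(Z_M)\bigr).$$

Let $F$ and $F'$ be minimal models of $\mathbf L_h(Z_M)$ and $\mathbf M(Z_M)$. By (6.3), $F_1'=F_2'=0$. Represent $w$ by a chain map divisible by $p$. Its cone is then minimal, and its differential from degree $2$ to degree $1$ is $-d:F_1\to F_0$.

By (4.1), the truncation is short exactly when this differential vanishes. By minimality, this happens exactly when $M/\sum h_jM$ is free over $A$. Since $h_jM\subset\mathfrak m_AM$, that is equivalent to $h_jM=0$ for all $j$. Now use (6.2). ∎

**Proof of (3)⇒(2) in Theorem A.** Apply §5 to the good group $G_1$ and the complex $X'$, obtaining a finite group $G_2$. Let $Z_*\in D(kG_2)$ be the gluing of the triple
$$\bigl(Z_V,\ \tau_{\le1}X'(Z_V),\ \text{truncation}\bigr).$$
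By Lemma 6.1 and Proposition 5.2(2), we have $\operatorname{End}(Z_*)=k$ and $\operatorname{Hom}(Z_*,Z_*[-1])=0$.

Consider a triple $(Z,T,\varphi)$ over $A$ lifting this one. By Lemma 6.1, $Z\cong Z_M$ for an $\mathcal A$-lift $M$, unique up to isomorphism. The morphism $\varphi$ is $2$-connected because its reduction is. So it is the truncation $X'(Z_M)\to\tau_{\le1}X'(Z_M)$.

Thus the triple is determined by $M$. By Lemma 6.3, it exists exactly when $M$ is a $B$-lift. Proposition 5.2(1) now gives bijections, natural in $A$,
$$\operatorname{Lift}_{Z_*}(A)\ \cong\ \{B\text{-lifts of }V\text{ over }A\}/{\cong}\ \cong\ \operatorname{Hom}_{\hat{\mathcal C}}(R,A).$$

By Lemma 4.1, $R$ is the universal deformation ring of a $kG_2$-module $V'$ whose stable endomorphisms are scalar. If $V'$ is not projective, its stable endomorphism ring is $k$. If $V'$ is projective, then $R=W$, and we use instead the trivial module of a perfect group of order divisible by $p$. ∎

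## 7. Proof of Corollary B

**(1)** Both rings are algebraic. After inverting $p$ they become $K\times K$ and $K$, respectively.

**(2)** Quotients of generically abelian rings are generically abelian. Conversely, let $R$ be generically abelian, and choose $a$ as in the proof of Corollary 3.2. Choose a surjection $(W/p^a)[[x_1,\dots,x_d]]\to R/p^a$. Then $R$ is a quotient of
$$R_{\rm tf}\times_{R_{\rm tf}/p^a}(W/p^a)[[x_1,\dots,x_d]].$$
This ring is generically abelian, and it is algebraic by the argument following (3.1). So $R\in\mathfrak Q$.

The class $\mathfrak U$ has only countably many isomorphism classes. To see that $\mathfrak Q$ has uncountably many, we use Whitney's cross-ratio construction. For $0\ne f\in t^2k[[t]]$, put
$$R_f=k[[t,x,y]]\big/\bigl(xy(x+y)(x+ty)(x+fy)\bigr)\in\mathfrak Q.$$
The sum of its five minimal primes is $\mathfrak p=(x,y)$, and $R_f/\mathfrak p=k[[t]]$. The minimal primes determine five lines in the two-dimensional space $(\mathfrak p/\mathfrak p^2)\otimes_{k[[t]]} k((t))$.

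An isomorphism $R_f\to R_g$ induces an automorphism $\phi$ of $k[[t]]$ and matches these lines. Comparing cross-ratios shows that, for fixed $g$, the pair $(\phi(t),\phi(f))$ has at most $5!$ possible values. As $\phi(t)$ determines $\phi$, only finitely many $f$ satisfy $R_f\cong R_g$. Hence $\mathfrak Q\ne\mathfrak U$.

**(3)** The ring $W[\sqrt[r]p]$ is algebraic. It is generically abelian exactly when $L=\mathbb Q_p(\sqrt[r]p)$ is abelian over $\mathbb Q_p$. This holds in the stated cases.

Conversely, suppose that $L$ is abelian. For each $d\mid r$, the totally ramified field $\mathbb Q_p(\sqrt[d]p)$ is then Galois, so it contains $\mu_d$. Hence the prime-to-$p$ part of $r$ divides $p-1$. For odd $p$, a field of degree $p$ cannot contain $\mu_p$, so $p\nmid r$. For $p=2$, the field $\mathbb Q_2(\sqrt[4]2)$ does not contain $\sqrt{-1}$, because $-\sqrt2$ is not a square in $\mathbb Q_2(\sqrt2)$. So $4\nmid r$. ∎
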